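\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\TTT{{\mathcal T}}
\def\OO{{\mathcal O}}
\def\MM{{\mathcal M}}
\def\LL{{\mathcal L}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sub}{sub}

\begin{document}

\title[Fixed points and rigidity]{Fixed points and rigidity of quasi-inner automorphisms of Drinfeld modular groups}
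\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of functions in a global function field over $\FF_q$ that are regular away from one place $\infty$, and let $G$ be the automorphism group of a projective $A$-module of rank $r\geq2$. For $G=GL_2(A)$, Mason and Schweizer proved that the group $Quinn(G)$ of quasi-inner automorphisms modulo inner ones acts freely on the cusps and on the elliptic points. We solve the fixed point problem for $Quinn(G)$ on the whole compactified Drinfeld modular variety, for every $A$ and every rank. One divisibility relation, valid at all points, contains both freeness statements, and we determine exactly which subgroups have fixed points and which occur as stabilizers.

In rank $2$ we also prove a converse. Suppose that $\infty$ has degree $1$, that the genus $g$ is at least $3$, that $q\geq25g^2$ and that no element of $A$ has a double pole. Then the automorphism group of Serre's quotient graph $G\backslash\TTT$ is $Quinn(G)\rtimes\Aut(A)$. The condition on poles cannot be dropped.
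\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a function field of genus $g$ with constant field $\FF_q$ of characteristic $p$. Fix a place $\infty$ of degree $\delta$, and let $A$ consist of the functions in $K$ with no pole other than $\infty$. We write $K_\infty$ for the completion of $K$ at $\infty$ and $C_\infty$ for its completed algebraic closure. If $Y$ is a projective $A$-module of rank $r\geq2$, the {\it Drinfeld modular group} $G=GL(Y)$ acts on Drinfeld's period domain $\Omega^r$. The quotient $\MM=G\backslash\Omega^r$ is a Drinfeld modular variety, and $\overline{\MM}$ denotes its Satake compactification.

A point $z\in\overline{\MM}$ is a homothety class of $A$-lattices in $C_\infty$. It has a rank $n(z)\leq r$, with equality exactly on $\MM$. The automorphism group of the lattice is $\FF_{q^{d(z)}}^*$ for some $d(z)\geq1$. The {\it cusps} are the points of rank $1$, and the {\it elliptic points} are the points of $\MM$ with $d(z)>1$.

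Conjugation by an element of the normalizer of $G$ in $GL(Y\otimes K)$ is called a {\it quasi-inner} automorphism. Modulo inner automorphisms these form a group $Q=Quinn(G)$, which is isomorphic to the $r$-torsion $\Cl(A)[r]$ of the class group and acts on $\overline{\MM}$. The main theorem of Mason and Schweizer \cite[Theorem 1.1]{MSquasi} says that for $G=GL_2(A)$ this action is free on the cusps and, when $\delta$ is odd, on the elliptic points. They later showed that all automorphisms of $GL_2(A)$ permute the cusps and the conjugate pairs of elliptic points \cite{MSauto}. In higher rank, Arenas-Carmona, Bravo and Saavedra \cite{ABS} have compared the quotients of the Bruhat-Tits building by $SL_r(A)$ and by the normalizer, and found no ramification on the cuspidal sectors. Our first aim is to treat all points of $\overline{\MM}$, in all ranks.

For a finite abelian group $S$ with Sylow subgroups $S_\ell$ put
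$$\nu(S)=\exp(S_p)\prod_{\ell\neq p}|S_\ell|,$$
where $\exp$ denotes the exponent. Thus $\nu(S)=1$ only if $S$ is trivial.

\begin{Thm}\label{div}
For every $z\in\overline{\MM}$ the stabilizer $Q_z$ satisfies
$$d(z)\,\nu(Q_z)\ \big|\ n(z).$$
In particular $Q$ acts freely on the set of points with $d(z)=n(z)$. This set contains all cusps and, if $r$ is prime, all elliptic points.
\end{Thm}

The last assertion for $Y=A^2$ is \cite[Theorem 1.1]{MSquasi}. For composite $r$ an elliptic point can have a non-trivial stabilizer (Example \ref{exrank}). Apart from a divisibility of this kind, the only obstruction to fixed points is local at $\infty$.

\begin{Def}\label{adm}
Let $e\geq1$ be coprime to $\delta$ and put $F_e=K_\infty\FF_{q^e}$. A subgroup $S\leq Q$ is {\bf $e$-admissible} if the following holds for each prime $\ell\neq p$.
\begin{itemize}
\item[(a)] If $\ell\mid q^e-1$ and $\ell\nmid\delta$, then $S_\ell$ is cyclic. If moreover $\ell=2$ and $q^e\equiv3\pmod4$, then $|S_2|\leq2$.
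\item[(b)] For all other $\ell$, if $[\fa]\in S$ has order $\ell$ and $\fa^\ell=(f)$, then $f$ is not an $\ell$-th power in $F_e$.
\end{itemize}
\end{Def}

In case (b) every element of $\FF_{q^e}$ is an $\ell$-th power in $F_e$, so the choice of $f$ is irrelevant.

\begin{Thm}\label{classif}
Let $S\leq Q$, $1\leq n\leq r$ and $d\geq1$.
\begin{itemize}
\item[(i)] $S$ fixes a point $z$ with $n(z)=n$ and $d\mid d(z)$ if and only if $S$ is $e$-admissible for some $e$ coprime to $\delta$ with $d\mid e$ and $e\,\nu(S)\mid n$.
\item[(ii)] $S$ is the full stabilizer of such a point if and only if, in addition, $S_p$ is saturated (Definition \ref{sat}). This holds automatically if $p\nmid|S|$.
\end{itemize}
\end{Thm}

\begin{Cor}\label{free}
(i) If $\delta=1$, then $Q$ acts freely on all of $\MM$ if and only if
$$\gcd\big(|\Cl(A)|,\ r,\ q(q^r-1)\big)=1.$$
(ii) Let $r$ be prime, $1\neq[\fa]\in Q$ and $\fa^r=(f)$. Then $[\fa]$ has a fixed point on $\overline{\MM}$ if and only if $r=p$, or $r$ divides $q-1$ but not $\delta$, or $f$ is not an $r$-th power in $K_\infty$.
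\end{Cor}

The elliptic points of $GL_2(A)$ correspond to the conjugacy classes of embeddings $\FF_{q^2}\to M_2(A)$. For even $\delta$ these embeddings give instead the pseudo-elliptic points of \cite[Section 5]{MSquasi}. The following result removes the parity condition.

\begin{Thm}\label{pseudo}
In the action of $Q$ on the $G$-conjugacy classes of $\FF_q$-algebra embeddings $\FF_{q^r}\to\End(Y)$, all stabilizers are equal, and their order is $\gcd(r,\delta)$.
\end{Thm}

Our second aim is a converse. Let $G=GL_2(A)$ and let $\TTT$ be the Bruhat-Tits tree. The ends of $G\backslash\TTT$ are the cusps, so they are indexed by $\Cl(A)$. By \cite[Theorems 1.4, 1.5]{MSquasi}, $Q$ acts on $G\backslash\TTT$ and permutes its ends freely. The group $\Aut(A)$ of ring automorphisms also acts, and we ask whether there are further symmetries. Call an automorphism of $G\backslash\TTT$ {\it weighted} if it preserves the orders of all vertex and edge stabilizers. The stabilizer invariant automorphisms of \cite{MSquasi} are weighted.

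\begin{Thm}\label{ends}
Let $g\geq3$ and $q\geq25g^2$. Every weighted automorphism of $G\backslash\TTT$ acts on the ends by $c\mapsto a\cdot\tau(c)$, where $a\in\Cl(A)[2]$ and $\tau$ is a field automorphism of $K$ fixing the divisor class of $\infty$.
\end{Thm}

\begin{Thm}\label{graph}
Suppose in addition that $\delta$ is odd and that every non-constant element of $A$ has a pole of order at least $3$. Then the group of weighted automorphisms of $G\backslash\TTT$ is $Quinn(G)\rtimes\Aut(A)$.
\end{Thm}

When $\delta=1$ the weights can be read off from the graph, and we obtain the following.

\begin{Cor}\label{degone}
Let $\delta=1$, $g\geq3$ and $q\geq25g^2$. If no element of $A$ has a double pole, then the full automorphism group of the graph $G\backslash\TTT$ is $Quinn(G)\rtimes\Aut(A)$. For $q\geq4^{g+1}$ the converse also holds.
\end{Cor}

So in this range, if $\Aut(A)$ is trivial, then $Quinn(G)$ is the whole symmetry group of the graph. Unlike Theorems \ref{div}, \ref{classif} and \ref{pseudo}, the last three results do not cover all $A$. They fail for $g=1$ (Remark \ref{genusone}). We leave open the cases $g=2$ and $q<25g^2$, and the action on the vertices for the remaining places of degree $\delta>1$.

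The action of ideal classes on lattices is that of Hayes \cite{Hayes}. Theorem \ref{graph} is a combinatorial analogue of the theorem of Kouvidakis and Pantev \cite{KP} on automorphisms of moduli spaces of bundles. Its proof uses the relation between extensions and secant spaces from \cite{LN}. Booher and Voloch \cite{BV} also recover a curve from class group data, but they use all constant field extensions, which are not available here. Other versions of the fundamental theorem of projective geometry for partial collineations, related to Lemma \ref{collin}, appear in \cite{ST} and \cite{KLOS}.

The following notation is also used.

\medskip
\begin{tabular}{ll}
$K_e$, $A_e$ & $K\FF_{q^e}$ and $A\FF_{q^e}$;\\
$X$ & the smooth projective curve with function field $K$;\\
$\Pic X$ & its group of line bundles, written additively;\\
$\kappa$ & the canonical class;\\
$h$ & the number of classes of degree $0$;\\
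$|B|$ & the set of effective divisors in the class $B$;\\
$a_n$ & the number of effective divisors of degree $n$;\\
$\hom(N,E)$ & $\dim_{\FF_q}\Hom(N,E)$;\\
$\sub(L,E)$ & the number of line subbundles of $E$ isomorphic to $L$.
\end{tabular}

\section{Quasi-inner automorphisms}

Put $V=Y\otimes K$. We use Steinitz's theorem that a projective $A$-module is determined by its rank and its determinant. For free $Y$ the next lemma is due to Cremona \cite{Cremona}.

\begin{Lem}
An element $\gamma\in GL(V)$ normalizes $G$ if and only if $\gamma Y=\fa^{-1}Y$ for a fractional ideal $\fa$. The map $\gamma\mapsto[\fa]$ induces an isomorphism $Q\cong\Cl(A)[r]$.
\end{Lem}

\begin{proof}
Write $Y=\bigoplus Y_i$ with summands of rank $1$. The $A$-span of $G$ is a ring containing $\Hom(Y_i,Y_j)$ for $i\neq j$, so it is $\End(Y)$. Hence $\gamma$ normalizes $G$ if and only if $\End(\gamma Y)=\End(Y)$. This means that $\gamma Y$ and $Y$ are proportional at every prime. The kernel of $\gamma\mapsto[\fa]$ is $K^*G$, and $\fa^{-1}Y\cong Y$ exactly when $\fa^r$ is principal.
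\end{proof}

A {\it lattice} is a finitely generated $A$-submodule $\Lambda\neq0$ of $C_\infty$ for which $\Lambda\otimes K_\infty\to C_\infty$ is injective. We need $\overline{\MM}$ only as a set; see \cite{Gekeler}, \cite{Haberli} for its geometry. Consider pairs $(W,\omega)$, where $W\neq0$ is a subspace of $V$ and $\omega:W\otimes K_\infty\to C_\infty$ is a $K_\infty$-linear injection, taken up to scalars. Put $\gamma(W,\omega)=(\gamma W,\omega\gamma^{-1})$. Then $\overline{\MM}$ is the set of $G$-orbits of pairs.

By Steinitz's theorem, $(W,\omega)\mapsto\omega(W\cap Y)$ identifies $\overline{\MM}$ with the set of homothety classes of lattices that have rank less than $r$ or are isomorphic to $Y$. If $\gamma Y=\fa^{-1}Y$, the lattice of $\gamma(W,\omega)$ is $\omega(W\cap\fa Y)$. So $[\fa]$ acts by $\Lambda\mapsto\fa\Lambda$.

\begin{Lem}\label{order}
Let $z$ be the class of $\Lambda$, and put $\OO_z=\{c\in C_\infty:c\Lambda\subseteq\Lambda\}$ and $K'=K\OO_z$. Then $K'$ is a field with only one place above $\infty$, its degree $[K':K]$ divides $n(z)$, and $\OO_z^*$ is the multiplicative group of a finite field $\FF_{q^{d(z)}}$. Moreover
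$$Q_z=\{[\fa]\in Q:\fa\OO_z\text{ is principal}\}.$$
\end{Lem}

\begin{proof}
The ring $\OO_z$ is finite over $A$, so $K'$ is a field, and $K\Lambda$ is a $K'$-vector space. The algebra $K'\otimes K_\infty$ embeds in $C_\infty$, so it is a field. A unit of $\OO_z$ has divisor supported on a single place and is therefore constant. Finally, $\fa\Lambda=\lambda\Lambda$ holds if and only if $\lambda^{-1}\fa$ and $\lambda\fa^{-1}$ both lie in $\OO_z$, that is, $\fa\OO_z=\lambda\OO_z$.
\end{proof}

We also need a classical computation of ambiguous ideals.

\begin{Lem}\label{constant}
The kernel of $\Cl(A)\to\Cl(A_e)$ has order $\gcd(e,\delta)$.
\end{Lem}

\begin{proof}
Let $\phi$ generate $\Gal(K_e/K)$. As $A_e/A$ is unramified, the invariant ideals of $A_e$ are those extended from $A$. By Hilbert's Theorem 90 the kernel is therefore $H^1(\langle\phi\rangle,A_e^*)$. The group $\FF_{q^e}^*$ is cohomologically trivial, so we may replace $A_e^*$ by $U=A_e^*/\FF_{q^e}^*$.

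There are $m=\gcd(e,\delta)$ places above $\infty$, permuted cyclically, and $U$ has finite index in the group of divisors of degree $0$ supported on them. Hence the norm kills $U$, and $\phi$ has characteristic polynomial $1+T+\dots+T^{m-1}$ on $U$. So $H^1=U/(\phi-1)U$ has order $m$.
\end{proof}

\section{Action on cusps and elliptic points}

\begin{Prop}\label{capit}
Let $K'/K$ be a finite extension with constant field $\FF_{q^e}$ and only one place above $\infty$. Let $A'$ be the integral closure of $A$ in $K'$. Let $S\leq\Cl(A)$, and suppose that $\fa A'=\lambda_\fa A'$ for all $[\fa]\in S$. Then $\gcd(e,\delta)=1$, and
\begin{itemize}
\item[(i)] $[\fa]\mapsto\lambda_\fa$ embeds $S$ in $K'^*/K_e^*$;
\item[(ii)] if $p\nmid|S|$, the $\lambda_\fa$ generate an extension of $K_e$ of degree $|S|$;
\item[(iii)] $e\,\nu(S)$ divides $[K':K]$.
\end{itemize}
\end{Prop}

\begin{proof}
The subfield $K_e$ has only one place above $\infty$, so $\gcd(e,\delta)=1$. Since $A'^*=\FF_{q^e}^*$, the map in (i) is a well-defined homomorphism. If $\lambda_\fa\in K_e$, then $\fa A_e=\lambda_\fa A_e$, and $\fa$ is principal by Lemma \ref{constant}.

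The degree in (ii) is at most $|S|$. Since $K'\cap K\overline{\FF}_q=K_e$, the $\lambda_\fa$ still form a group of order $|S|$ modulo $(K\overline{\FF}_q)^*$. By Kummer theory they generate an extension of $K\overline{\FF}_q$ of degree $|S|$. This proves (ii).

If $[\fa]$ has order $p^k$, then by (i) $\lambda_\fa$ is purely inseparable of degree $p^k$ over $K_e$. Together with (ii), applied to the prime-to-$p$ part of $S$, this shows that $\nu(S)$ divides $[K':K_e]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
By Lemma \ref{order}, Proposition \ref{capit} applies to $K'=K\OO_z$ and $S=Q_z$. Moreover $d(z)\mid e$ and $[K':K]\mid n(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
An embedding $j$ makes $Y$ into a projective $A_r$-module $Y_j$ of rank $1$. Two embeddings are $G$-conjugate exactly when these modules are isomorphic. If $\gamma Y=\fa^{-1}Y$, then $\gamma$ gives an isomorphism $\fa Y_j\cong Y_{\gamma j\gamma^{-1}}$. So $[\fa]$ fixes the class of $j$ if and only if it lies in the kernel of $\Cl(A)\to\Cl(A_r)$. Taking norms shows that this kernel is contained in $\Cl(A)[r]$. Now apply Lemma \ref{constant}.
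\end{proof}

\section{Action on the modular variety}

We deal first with $p$-subgroups.

\begin{Def}\label{sat}
Let $R\leq Q$ have exponent $p^k$. Let $A[R]\subseteq A^{1/p^k}$ be the $A$-algebra generated by the modules $f^{1/p^k}\fa^{-1}$, where $[\fa]\in R$ and $\fa^{p^k}=(f)$. We call $R$ {\bf saturated} if it contains every class in $Q$ that becomes principal in $A[R]$.
\end{Def}

If $[\fa]$ has order $p^k>1$, then $f$ is not a $p$-th power. So the quotient field of $A[R]$ is $K^{1/p^k}$, which has degree $p^k$ over $K$. Each class in $R$ becomes principal in $A[R]$, because $f^{1/p^k}\fa^{-1}A[R]$ is an integral ideal whose $p^k$-th power is the unit ideal.

\begin{Lem}\label{ppart}
$R$ fixes $z$ if and only if $A[R]\subseteq\OO_z$. The Sylow $p$-subgroup of $Q_z$ is saturated.
\end{Lem}

\begin{proof}
If $A[R]\subseteq\OO_z$, then $R\leq Q_z$ by Lemma \ref{order}. Conversely, let $[\fa]\in R$ and $\fa\OO_z=\lambda\OO_z$. Then $\lambda^{p^k}/f$ lies in $\OO_z^*$, which has order prime to $p$. After multiplying $\lambda$ by a unit we have $\lambda=f^{1/p^k}$, and $\lambda\fa^{-1}\subseteq\OO_z$.

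Now let $R$ be the Sylow $p$-subgroup of $Q_z$. A class in $Q$ that becomes principal in $A[R]$ fixes $z$ and is killed by $p^k$, so it lies in $R$.
\end{proof}

For the other primes we use a theorem of Kneser \cite{Kneser}.

\begin{Thm}[Kneser]\label{Kneser}
Let $F$ be a field and let $\Gamma$ be a multiplicative group in a separable closure of $F$, containing $F^*$ with finite index. Suppose that every root of unity of odd prime order in $\Gamma$ lies in $F$, and that $1+\sqrt{-1}\in\Gamma$ implies $\sqrt{-1}\in F$. Then $[F(\Gamma):F]=|\Gamma:F^*|$.
\end{Thm}

\begin{Lem}\label{radical}
Let $S$ be $e$-admissible and $\ell\neq p$. There is a separable extension $K^{(\ell)}\subseteq C_\infty$ of $K_e$ such that
$$[K^{(\ell)}:K_e]=[K^{(\ell)}F_e:F_e]=|S_\ell|,$$
and $S_\ell$ becomes principal in the integral closure of $A$ in $K^{(\ell)}$.
\end{Lem}

\begin{proof}
Write $S_\ell$ as a product of cyclic groups $\langle[\fa_i]\rangle$ of orders $n_i>1$, and let $\fa_i^{n_i}=(f_i)$. In case (b) of Definition \ref{adm} the $f_i$ are independent in $F_e^*/F_e^{*\ell}$. In case (a) there is at most one $f_i$, and a generator of $\FF_{q^e}^*$ is not an $\ell$-th power in $F_e$. So we get independence after multiplying $f_i$ by an element of $\FF_{q^e}^*$.

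Choose $\lambda_i$ with $\lambda_i^{n_i}=f_i$, and let $\Gamma$ be generated by $F_e^*$ and the $\lambda_i$. By independence $\Gamma/F_e^*\cong S_\ell$, and the $\ell$-th power of an element of order $\ell$ modulo $F_e^*$ is never in $F_e^{*\ell}$. Hence every root of unity of prime order in $\Gamma$ lies in $F_e$.

If $\sqrt{-1}\notin F_e$, then $1+\sqrt{-1}$ has order $4$ modulo $F_e^*$. In that case $\delta$ is odd and $q^e\equiv3\pmod4$, so $S$ has no element of order $4$. Thus Theorem \ref{Kneser} applies, and we let $K^{(\ell)}$ be generated over $K_e$ by the $\lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classif}]
{\it Necessity.} Suppose that $S$ fixes $z$. Let $\FF_{q^e}$ be the constant field of $K'=K\OO_z$. Then $d\mid e$, and Proposition \ref{capit} gives $\gcd(e,\delta)=1$ and $e\,\nu(S)\mid n$. As $K'$ has only one place above $\infty$, an element of $K'$ has the same degree over $F_e$ as over $K_e$. By Proposition \ref{capit} (ii), the homomorphism
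$$S[\ell]\longrightarrow F_e^*/F_e^{*\ell},\qquad[\fa]\longmapsto\lambda_\fa^\ell,$$
is therefore injective for $\ell\neq p$. Here $\lambda_\fa^\ell\in\FF_{q^e}^*f$, where $\fa^\ell=(f)$. This gives condition (b).

In case (a), the relation $\delta\,v_\infty(f)=-\ell\deg\fa$ shows that $\ell\mid v_\infty(f)$. So the image lies in the cyclic group of unit classes, and $S_\ell$ is cyclic. Suppose that $\ell=2$, that $q^e\equiv3\pmod4$ and that $[\fa]\in S$ has order $4$. Then $\lambda_\fa^4$ is a non-square of $F_e$ with valuation divisible by $4$. The residue field has order $\equiv3\pmod4$, so $\lambda_\fa^4=-4b^4$ with $b\in F_e$. But $T^4+4b^4$ is reducible, whereas $\lambda_\fa$ has degree $4$. This proves (a). The extra condition in (ii) is necessary by Lemma \ref{ppart}.

{\it Sufficiency.} Let $K''$ be the compositum of the fields $K^{(\ell)}$, and let $A''$ be the integral closure of $A$ in $K''$. Put
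$$p^k=\exp(S_p),\qquad K'=K''K^{1/p^k},\qquad\OO=A''\cdot A[S_p].$$
Then $\OO$ is an order of $K'$ in which $S$ becomes principal, and $\FF_{q^e}\subseteq\OO$. The degree $[K'F_e:F_e]$ is divisible by each $|S_\ell|$ with $\ell\neq p$. It is also divisible by $p^k$, since $K'$ contains a $p^k$-th root of a uniformizer at $\infty$. Hence
$$[K'K_\infty:K_\infty]=[K':K]=e\,\nu(S),$$
and $K'$ has only one place above $\infty$.

Let $H$ be the maximal unramified abelian extension of $K$ in which $\infty$ splits completely. Class field theory gives $\Gal(H/K)\cong\Cl(A)$ \cite{Rosen}. By the last paragraph $H\cap K'=K$. So, by Chebotarev's theorem for $HK'/K'$, every class in $\Cl(A)$ is the norm of infinitely many primes of $K'$. Almost all of these give invertible primes $\mathfrak p$ of $\OO$, and the determinant of such a $\mathfrak p$ as an $A$-module is the determinant of $\OO$ times the norm of $\mathfrak p$.

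Let $t=n/[K':K]$. Choose $\omega_1,\dots,\omega_t\in C_\infty$ that are linearly independent over $K'K_\infty$ and also over the countable field $\overline K$. Then
$$\Lambda=\mathfrak p\omega_1+\OO\omega_2+\dots+\OO\omega_t$$
is a lattice of rank $n$. We choose $\mathfrak p$ so that $\Lambda$ has the same determinant as $Y$. Then $\Lambda$ defines a point $z\in\overline{\MM}$. An element of $\OO_z$ is algebraic over $K$ and maps $\omega_1$ into $\sum K'\omega_i$, so it lies in $K'$. It follows that $\OO_z=\OO$. Hence $S\leq Q_z$ and $e\mid d(z)$, which proves (i).

By Proposition \ref{capit} (iii), $\nu(Q_z)$ divides $\nu(S)$. So $Q_z$ and $S$ have the same prime-to-$p$ part, and the Sylow $p$-subgroup $R$ of $Q_z$ has exponent $p^k$. Now $\OO\cong A''\otimes_AA[S_p]$ by linear disjointness, and $A$ is a direct summand of the $A$-module $A''$. By Lemma \ref{ppart},
$$A[R]\subseteq\OO\cap K^{1/p^k}=A[S_p].$$
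If $S_p$ is saturated, then $R=S_p$ and $Q_z=S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
(i) It is enough to consider subgroups $S$ of prime order $\ell$. These exist exactly when $\ell$ divides $|\Cl(A)|$ and $r$. If $\ell=p$, then $S$ is $1$-admissible. Let $\ell\neq p$. Condition (b) always fails, because there $\ell\mid v_\infty(f)$ and all units of $F_e$ are $\ell$-th powers. So $S$ has a fixed point in $\MM$ if and only if $\ell\mid q^e-1$ for some divisor $e$ of $r/\ell$. By Fermat's little theorem this means that $\ell\mid q^r-1$.

(ii) Here $\nu(S)=r$, which forces $n=r$ and $e=1$.
\end{proof}

\section{Action on the ends}

In this section and the next, $G=GL_2(A)$, $g\geq3$ and $q\geq25g^2$.

\begin{Lem}\label{num}
\begin{itemize}
\item[(i)] $|X(\FF_q)|>3q/5$, and $X(\FF_q)$ generates $\Pic X$.
\item[(ii)] $h\geq\frac35q^g$, and $a_n\leq\frac32q^n$ for all $n$.
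\item[(iii)] For $2\leq n\leq g$ there are at least $37q^{n-1}$ places of degree $n$.
\item[(iv)] There is a class $M$ of degree $1$ with $h^0(2M)=0$.
\item[(v)] Every automorphism $\tau\neq1$ of $K$ moves a place of degree $1$.
\end{itemize}
\end{Lem}

\begin{proof}
We use the Riemann hypothesis for curves and the inequality $2g/\sqrt q\leq2/5$.

(i) The first claim is the Weil bound. If the second failed, some character of finite order of $\Pic X$ would be trivial on $X(\FF_q)$ but not on $\Pic^0X$. Its $L$-function has degree $2g-2$, which gives $|X(\FF_q)|\leq(2g-2)\sqrt q<2q/5$.

(ii) The zeta function gives $h\geq q^g(1-q^{-1/2})^{2g}$ and
$$a_n\leq q^n(1+q^{-1/2})^{2g}(1-q^{-1})^{-1}\leq\tfrac{225}{224}\exp(2/5)\,q^n.$$

(iii) By \cite[Corollary 5.2.10]{Stich} the number of places is at least $(q^n-(2+7g)q^{n/2})/n\geq q^n/2g$.

(iv) At most $4^ga_2$ classes $M$ of degree $1$ have $h^0(2M)>0$, and $4^ga_2<h$ by (ii).

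(v) A non-trivial $\FF_q$-linear automorphism fixes at most $2g+2$ points. So we may assume that $\langle\tau\rangle$ acts faithfully on $\FF_q$. Then $K$ is a constant extension of its fixed field, which has $q_0\leq\sqrt q$ constants. The fixed places of degree $1$ lie above places of degree $1$, so there are at most $q_0+1+2g\sqrt{q_0}<3q/5$ of them.
\end{proof}

We recall Serre's description of $G\backslash\TTT$ \cite[II.2.1--2.3]{Serre}.
\begin{itemize}
\item[(T1)] A vertex $v$ of $\TTT$ defines a rank $2$ bundle $E$ on $X$ up to twisting by multiples of $\infty$, and $G_v\cong\Aut(E)$. We normalize $E$ so that $\det E\in\{0,\infty\}$, and call $\det E$ the {\it type} of $v$. Adjacent vertices have different types. The vertices of $G\backslash\TTT$ of type $\varepsilon$ are the isomorphism classes of bundles with determinant $\varepsilon$.
\item[(T2)] The points $s\in\PP^1(K)$ are ends of $\TTT$, and correspond to the line subbundles $L_s$ of $E$. The {\it height} $\hgt(v,s)=2\deg L_s-\deg E$ increases by $\delta$ along the edge towards $s$ and decreases by $\delta$ along the other edges at $v$. The ray towards $s$ projects to the end of $G\backslash\TTT$ indexed by the class of $L_s$ in $\Cl(A)=\Pic X/\ZZ\infty$.
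\item[(T3)] If $\hgt(v,s)>2g-2$, then $E$ splits and $|G_v|=(q-1)^2q^{\hgt(v,s)+1-g}$. All but finitely many vertices of $G\backslash\TTT$ are of this kind.
\end{itemize}

Fix a weighted automorphism $\varphi$ of $G\backslash\TTT$.

\begin{Lem}\label{heights}
For a vertex $v$, a cusp $c$ and an integer $m$, the number of $s\in c$ with $\hgt(v,s)=m$ is unchanged when $\varphi$ is applied to $Gv$ and $c$.
\end{Lem}

\begin{proof}
An edge $e$ at $v$ has $|G_v:G_e|$ translates at $v$. As $\varphi$ preserves these indices, it lifts step by step to an automorphism $\widetilde\varphi$ of $\TTT$. By (T2) and (T3), the rays tending to points of $\PP^1(K)$ are exactly those along which $|G_v|$ is eventually strictly increasing. So $\widetilde\varphi$ permutes $\PP^1(K)$, compatibly with the action of $\varphi$ on the ends. We have $\hgt(\widetilde\varphi v,\widetilde\varphi s)=\hgt(v,s)$ far out along the ray towards $s$ by (T3), and hence for all $v$ by (T2).
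\end{proof}

As $G\backslash\TTT$ is connected and bipartite, $\varphi$ maps the vertices of type $0$ onto those of one type $\varepsilon$. A line bundle $L$ is determined by its degree and its class in $\Cl(A)$. It occurs as a subbundle in both types, since it is a summand of a split bundle. Lemma \ref{heights} therefore gives a permutation $\sigma$ of $\Pic X$ with
\begin{equation}\label{sub}
\sub(\sigma L,\varphi E)=\sub(L,E)\qquad(\det E=0).
\end{equation}
It raises degrees by $\frac12\deg\varepsilon$, commutes with adding $\infty$, and induces on $\Cl(A)$ the action of $\varphi$ on the ends.

If $\deg L\neq0$, then $\varphi(L\oplus(-L))$ has distinct subbundles $\sigma L$ and $\sigma(-L)$ of total degree $\deg\varepsilon$. Hence
\begin{equation}\label{split}
\varphi(L\oplus(-L))=\sigma L\oplus\sigma(-L),\qquad\sigma L+\sigma(-L)=\varepsilon.
\end{equation}
Adding multiples of $\infty$ extends the second equation to all $L$.

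Let $Z(B)$ be the number of elements of $|B|$. Sorting the non-zero maps $N\to E$ by the subbundle they generate gives
\begin{equation}\label{homsub}
\frac{q^{\hom(N,E)}-1}{q-1}=\sum_LZ(L-N)\sub(L,E).
\end{equation}

\begin{Lem}\label{hzero}
For all $L,N\in\Pic X$ and all $E$ of determinant $0$,
$$h^0(\sigma L-\sigma N)=h^0(L-N),\qquad\hom(\sigma N,\varphi E)=\hom(N,E).$$
\end{Lem}

\begin{proof}
For an effective divisor $D$ let $\Phi(D)$ be the number of units of $H^0(\OO_D)$, with $\Phi(0)=1$. Put $\Psi(B)=\sum_{D\in|B|}\Phi(D)$.

Let $\deg N\leq\deg L\leq-g$. A subbundle $N$ of $(-L)\oplus L$ is given, up to scalars, by a section of $L-N$ with some divisor $D$ together with a section of $-L-N$ that is a unit on $D$. Restriction of $H^0(-L-N)$ to $D$ is surjective with kernel $H^0(-2L)$. Thus
$$\sub(N,(-L)\oplus L)=q^{-2\deg L+1-g}\,\Psi(L-N).$$
The same computation applies to $\sigma(-L)\oplus\sigma L$. By \eqref{sub} and \eqref{split}, $\Psi(\sigma L-\sigma N)=\Psi(L-N)$. Adding a multiple of $\infty$ to both $L$ and $N$ removes the condition $\deg L\leq-g$.

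Since $\sum_{D_1\leq D}\Phi(D_1)=q^{\deg D}$, we have
$$(q^{\deg(L-N)}-1)\,Z(L-N)=\sum_{\deg N\leq\deg N_1<\deg L}\Psi(L-N_1)\,Z(N_1-N).$$
The equality $Z(\sigma L-\sigma N)=Z(L-N)$ is clear when $\deg(L-N)\leq0$, and now follows in general by induction on the degree. The second claim follows from \eqref{sub} and \eqref{homsub}.
\end{proof}

\begin{Lem}\label{affine}
$\sigma(L)=\sigma(0)+\alpha(L)$, where $\alpha$ is a group automorphism of $\Pic X$ that preserves degrees and $h^0$. In particular $\alpha$ permutes $X(\FF_q)$.
\end{Lem}

\begin{proof}
By Lemma \ref{hzero}, for each $L$ there is a permutation $\pi_L$ of $X(\FF_q)$ with $\sigma(L+x)=\sigma L+\pi_L(x)$. Let $x,y\in X(\FF_q)$ with $h^0(x+y)=1$. The class $\sigma(L+x+y)-\sigma L$ then contains only one effective divisor, namely $\pi_L(x)+\pi_{L+x}(y)$. By Lemma \ref{hzero}, a point $\pi_L(u)$ occurs in it if and only if $h^0(x+y-u)>0$, that is, $u\in\{x,y\}$. Hence $\pi_{L+x}(y)=\pi_L(y)$.

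For given $x$ at most one $y$ has $h^0(x+y)=2$, so $\pi_{L+x}=\pi_L$. By Lemma \ref{num} (i), $\pi_L$ is independent of $L$. So is $\sigma(L+B)-\sigma(L)$, for every $B\in\Pic X$.
\end{proof}

It remains to show that $\alpha$ comes from an automorphism of $X$.

\begin{Lem}\label{collin}
Let $n\geq3$ and let $\Sigma\subseteq\PP^n(\FF_q)$ have more than $5q^{n-1}$ points. Let $\theta:\Sigma\to\PP^n(\FF_q)$ be an injection such that a subset of $\Sigma$ spans $\PP^n$ if and only if its image does. Then $\theta$ is the restriction of a semilinear collineation.
\end{Lem}

\begin{proof}
The set $\Sigma$ spans $\PP^n$, and $\theta$ and $\theta^{-1}$ preserve bases. So $\theta$ preserves the dimension of the span of every subset of $\Sigma$. Call a line a {\it secant} if it contains two points of $\Sigma$. Then $\theta$ gives a bijection between the secants of $\Sigma$ and those of $\theta\Sigma$, which preserves coplanarity in both directions.

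Let $y\in\PP^n(\FF_q)$. There are at most $2q^{n-1}$ lines through $y$, and a plane has at most $2q^{n-1}$ points. So the secants through $y$ do not all lie in one plane. Their images meet pairwise and are not all coplanar, so they pass through a unique point $\Theta(y)$. The map $\Theta$ extends $\theta$, and the same construction for $\theta^{-1}$ gives its inverse.

Call a plane {\it rich} if it contains at least $q+2$ points of $\Sigma$. Each point of a rich plane $\Pi$ lies on a secant contained in $\Pi$. So $\Theta(\Pi)$ lies in the plane spanned by $\theta(\Pi\cap\Sigma)$. The planes through a given line that are not rich contain at most
$$(q+1)\frac{q^{n-1}-1}{q-1}\leq3q^{n-1}$$
points of $\Sigma$. Hence every line lies in two rich planes, and their image planes are distinct. Thus $\Theta$ maps lines to lines, and the fundamental theorem of projective geometry applies.
\end{proof}

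Let $L,M\in\Pic X$ with $\Delta=M-L$ of positive degree. An element
$$\xi\in\Ext^1(M,L)=H^0(\kappa+\Delta)^*$$
defines an extension $0\to L\to E_\xi\to M\to0$. For an effective divisor $D$, let the {\it span} $\langle D\rangle$ be the annihilator of $H^0(\kappa+\Delta-D)$. By the Riemann-Roch theorem,
\begin{equation}\label{dim}
\dim\langle D\rangle=\deg D-h^0(D-\Delta).
\end{equation}
By Serre duality, the inclusion $M-D\to M$ lifts to $E_\xi$ if and only if $\xi\in\langle D\rangle$. In that case it has $q^{h^0(D-\Delta)}$ lifts. Call $D$ {\it rigid} if $h^0(D)=1$. For rigid $D$ we obtain
\begin{equation}\label{span}
\xi\in\langle D\rangle\iff\hom(M-D,E_\xi)>h^0(D-\Delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ends}]
Take $M$ as in Lemma \ref{num} (iv), with $L=-M$ and $\Delta=2M$. Let $P$ and $P'$ be the projective spaces of $\Ext^1(M,L)$ and $\Ext^1(\sigma M,\sigma L)$. Both have dimension $g$. Since $h^0(\Delta)=h^0(\alpha\Delta)=0$, the systems $|\kappa+\Delta|$ and $|\kappa+\alpha\Delta|$ embed $X$ in $P$ and in $P'$ as a curve of degree $2g$.

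We have $\hom(L,E_\xi)=1$. So $P(\FF_q)$ is the set of isomorphism classes of bundles of determinant $0$ that have a subbundle $L$ and are not isomorphic to $L\oplus M$. The analogous statement holds for $P'$. By \eqref{sub} and \eqref{split}, $\varphi$ gives a bijection $P(\FF_q)\to P'(\FF_q)$. By \eqref{span} and Lemmas \ref{hzero} and \ref{affine}, it maps the span of a rigid divisor $D$ onto the span of the effective divisor in $\alpha(D)$. In particular $\varphi(x)=\alpha(x)$ for $x\in X(\FF_q)$.

Let $\Sigma$ be the set of hyperplanes of $P(\FF_q)$ whose image is a hyperplane. By counting points, $\Sigma$ contains every hyperplane that is the span of a rigid divisor. Let $B$ be $0$ or a point of $X(\FF_q)$, and put $n=g-\deg B$. We claim that at least $16q^{n-1}$ members of $\Sigma$ contain $B$.

Consider the divisors $D=B+\mathfrak p$, where $\mathfrak p$ is a place of degree $n$. If $D$ is not rigid, then $\mathfrak p$ occurs in a member of $|\kappa-B|$. This system has at most $2q^{n-1}$ members, each of degree less than $2n$. So at most $2q^{n-1}$ of the $D$ are not rigid. The system $|\kappa+\Delta-B|$ has $(q^{n+1}-1)/(q-1)$ members, each of degree less than $3n$. If $\langle D\rangle$ is not a hyperplane, then $\mathfrak p$ occurs in at least $q+1$ of them. This happens for at most $2(q^{n+1}-1)/(q^2-1)\leq3q^{n-1}$ places. By Lemma \ref{num} (iii), at least $32q^{n-1}$ places remain. Each hyperplane arises from at most two of them, and the claim follows.

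A set of hyperplanes spans the dual space exactly when its members have no common rational point, and $\varphi$ respects this condition. By the claim for $B=0$ and Lemma \ref{collin}, there is a semilinear collineation $\psi:P\to P'$ which has the same effect as $\varphi$ on $\Sigma$. Fewer than $2q^{g-2}$ hyperplanes contain a given line. So, by the claim for $B=x$, each $x\in X(\FF_q)$ is an intersection of members of $\Sigma$. Hence $\psi(x)=\varphi(x)=\alpha(x)$.

The geometrically irreducible curves $\psi(X)$ and $X$ in $P'$ have degree $2g$ and more than $3q/5>4g^2$ common points. By B\'ezout's theorem they coincide. Thus $\psi$ induces an automorphism $\tau$ of the scheme $X$, and $\tau=\alpha$ on $\Pic X$ by Lemma \ref{num} (i). Finally, $\alpha$ fixes the class of $\infty$, and $2\sigma(0)=\varepsilon\in\ZZ\infty$ by \eqref{split}. We let $a$ be the image of $\sigma(0)$ in $\Cl(A)$.
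\end{proof}

\section{Action on the quotient graph}

The group $Q\rtimes\Aut(A)$ acts on $G\backslash\TTT$ by weighted automorphisms. On the ends it acts by the maps $c\mapsto a\cdot\tau(c)$. This action is faithful: if $\tau$ is trivial on $\Cl(A)$, then it is trivial on $\Pic X$ because it preserves degrees, and Lemma \ref{num} (v) applies.

Assume the hypotheses of Theorem \ref{graph}. Then $h^0(\infty)=1$, so the automorphism $\tau$ of Theorem \ref{ends} fixes the place $\infty$ and lies in $\Aut(A)$. It therefore suffices to show that a weighted automorphism $\varphi$ fixing every end is trivial.

Fix such a $\varphi$. As $\delta$ is odd, the type of a vertex is determined by the parity of its heights. By Lemma \ref{heights} and \eqref{homsub}, $\varphi$ preserves types, and for $E$ of either type
\begin{equation}\label{same}
\sub(L,\varphi E)=\sub(L,E),\qquad\hom(N,\varphi E)=\hom(N,E).
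\end{equation}
Call a vertex $v$ of $\TTT$, or its bundle, {\it fixed} if $\varphi(Gv)=Gv$, and {\it moved} otherwise.

\begin{Lem}\label{girth}
$G\backslash\TTT$ has no multiple edges, and a moved vertex of $\TTT$ has at most one fixed neighbour.
\end{Lem}

\begin{proof}
An element $\gamma\in G$ with constant trace has finite order and fixes a vertex. Any other $\gamma$ is hyperbolic, with translation length $-2v_\infty(\mathrm{tr}\,\gamma)\geq6$. So if $\gamma$ moves a vertex $u$ a distance at most $4$, it fixes the midpoint of $[u,\gamma u]$. Distance $2$ gives the first claim.

Let $v$ be moved, with distinct fixed neighbours $w_1,w_2$. The image under $\varphi$ of the edge $w_iv$ lifts to an edge $w_iu_i$ with $Gu_i=\varphi(Gv)$. Then $u_1,w_1,v,w_2,u_2$ is a geodesic, and $u_2=\gamma u_1$ for some $\gamma\in G$. So $\gamma$ fixes $v$ and moves $w_1$. Since $\varphi$ is weighted, some $\gamma'\in G$ fixes $u_1$ and moves $w_1$. The fixed subtrees of $\gamma$ and $\gamma'$ are at distance $2$. Hence $\gamma\gamma'$ has translation length $4$, a contradiction.
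\end{proof}

Give the vertex $E$ the mass $w(E)=(q-1)/|\Aut(E)|$. We quote two results.
\begin{itemize}
\item[(M)] The vertices of each type have total mass $q^{3g-3}\zeta_K(2)$, where $\zeta_K(2)=\sum_na_nq^{-2n}$. This is Siegel's formula; see \cite{HN}.
\item[(R)] On $L^2(G\backslash\TTT,w)$ let $\mathsf Tf(v)=\sum f(u)$, summed over the neighbours $u$ of $v$ in $\TTT$. On the orthogonal complement of the functions that depend only on the type, $\mathsf T$ has norm at most $2q^{\delta/2}$.
\end{itemize}
Statement (R) is the Ramanujan bound for the Hecke operator at $\infty$. In the spectral decomposition for $GL_2$ \cite{Harder}, \cite{Li}, the continuous spectrum is tempered, and the cuspidal spectrum is tempered by Drinfeld's theorem \cite{Drinfeld}. What remains is spanned by characters of the determinant, and on $G\backslash\TTT$ these depend only on the type.

\begin{Lem}\label{few}
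If some vertex is moved, then in each type the fixed vertices carry at most $1/196$ of the mass.
\end{Lem}

\begin{proof}
This is the usual expander mixing argument. Put $k=q^\delta$ and rescale so that each type has mass $1$. Let $U_0,U_1$ be the sets of moved vertices of the two types, labelled so that their masses satisfy $u_0\geq u_1$. By Lemma \ref{girth} and (R),
$$ku_0\leq\langle\mathsf T1_{U_1},1_{U_0}\rangle\leq(k+1)u_0u_1+2\sqrt k\sqrt{u_0(1-u_0)u_1(1-u_1)}.$$
The last square root is at most $u_0(1-u_1)$. Dividing by $u_0>0$ gives
$$1-u_0\leq1-u_1\leq(\sqrt k-1)^{-2}\leq1/196.\qedhere$$
\end{proof}

Since $\delta$ is odd, there is a type $\varepsilon$ with $\deg\varepsilon\equiv g\pmod2$. Put $m=(\deg\varepsilon-g)/2$. For $L$ of degree $m$ let $M=\varepsilon-L$. Then $\Delta=M-L$ has degree $g$, and $\Ext^1(M,L)$ has dimension $2g-1$.

\begin{Lem}\label{many}
For each such $L$, the bundle $E_\xi$ is fixed for at least $\frac25q^{2g-2}$ points $\xi$ of the projective space of $\Ext^1(M,L)$.
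\end{Lem}

\begin{proof}
By \eqref{same}, $\varphi E_\xi\cong E_\eta$ for some $\eta\in\Ext^1(M,L)$. By \eqref{span}, $\eta$ and $\xi$ lie in the same spans of rigid divisors. Taking $D=0$ shows that $\eta\neq0$. So $E_\xi$ is fixed whenever $\xi$ is the only common point of two such spans. Let $C$ be the set of these points.

Let $\mathcal D$ be the set of rigid places of degree $g$ outside the class $\Delta$, and let $b=|\mathcal D|$. As in the proof of Theorem \ref{ends}, $b\geq32q^{g-1}$. By \eqref{dim}, the span of each $D\in\mathcal D$ has
$$\rho=\frac{q^g-1}{q-1}\leq\frac b{16}$$
points. The whole space has at most $\rho^2$ points. For distinct $D,D'\in\mathcal D$ we have $\langle D\rangle+\langle D'\rangle=\langle D+D'\rangle$. So by \eqref{dim} the two spans have $Z(D+D'-\Delta)\geq1$ common points. Call the pair {\it bad} if this number exceeds $1$.

For fixed $D$ the classes $D+D'-\Delta$ are distinct, because the $D'$ are rigid. A class $B$ of degree $g$ with $h^0(B)\geq2$ satisfies $Z(B)\leq(q+1)Z(\kappa-B)$. Summing over ordered bad pairs, we get
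$$\sum_{\rm bad}Z(D+D'-\Delta)\leq b(q+1)a_{g-2}\leq2bq^{g-1}\leq b^2/16.$$
Let $j(\xi)$ be the number of $D\in\mathcal D$ with $\xi\in\langle D\rangle$. All pairs through a point outside $C$ are bad. Hence
$$\sum_{\xi\notin C}j(j-1)\leq\frac{b^2}{16},\qquad\sum_{\xi\in C}j(j-1)\leq\frac{17b^2}{16}.$$
Now $j\leq1+\sqrt{j(j-1)}$, and the Cauchy-Schwarz inequality gives
$$b\rho=\sum_\xi j(\xi)\leq\rho^2+\frac{b\rho}4+\frac{b\sqrt{17|C|}}4.$$
As $\rho\leq b/16$, it follows that $|C|\geq\frac{121}{272}\rho^2\geq\frac25q^{2g-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
For $E$ of type $\varepsilon$, let $y(E)$ be the number of its line subbundles of degree $m$. There are $(q-1)^2\sub(L,E)$ exact sequences $0\to L\to E\to M\to0$, and $\Aut(E)$ permutes them freely because $\Hom(M,L)=0$. Hence
$$(q-1)\,w(E)\sub(L,E)=|\{\xi\in\Ext^1(M,L):E_\xi\cong E\}|.$$
Summing over the $h$ classes $L$ of degree $m$, Lemma \ref{many} gives
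$$\sum_{E\text{ fixed}}w(E)y(E)\geq\tfrac25hq^{2g-2}.$$

Every subbundle of $E_\xi$ of degree $m$, other than the given one, is a lift of $M-D\to M$ for an effective divisor $D$ of degree $g$. By \eqref{dim}, each $D$ has $q^g$ lifts in total as $\xi$ varies. Therefore
$$\sum_Ew(E)y(E)^2=\frac1{q-1}\sum_L\sum_\xi y(E_\xi)\leq\frac{h(q^{2g-1}+a_gq^g)}{q-1}\leq\tfrac85hq^{2g-1}.$$
By the Cauchy-Schwarz inequality and Lemma \ref{num} (ii), the fixed vertices of type $\varepsilon$ have mass at least $\frac1{10}hq^{2g-3}\geq0.06\,q^{3g-3}$. Also $\zeta_K(2)\leq1.01$. By (M) they carry more than $1/20$ of the mass. By Lemma \ref{few} no vertex is moved. As there are no multiple edges, $\varphi$ is trivial.
\end{proof}

The first assertion of Corollary \ref{degone} now follows from the next result.

\begin{Prop}
If $\delta=1$, every automorphism of the graph $G\backslash\TTT$ is weighted.
\end{Prop}

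\begin{proof}
The edges at a vertex $E$ are the orbits of $\Aut(E)$ on the $q+1$ lines in the fibre of $E$ at $\infty$. Call the length of an orbit the {\it index} of the edge. Put $\mu(v)=\max_s\hgt(v,s)$.

Let $E=L\oplus M$ with $\deg L\geq\deg M$. If $L=M$, the valency is $1$. Otherwise the indices are $1,q$ if some map $M\to L$ is non-zero at $\infty$, and $1,1,q-1$ if there is no such map. If $E$ is indecomposable, then $\End(E)$ is local. Either it contains $\FF_{q^2}$, in which case the valency is $1$ and $\deg E$ is even, or it consists of scalars plus nilpotents. In the second case the valency is $q+1$ unless some nilpotent is non-zero at $\infty$. Its kernel $L_s$ then has non-negative height, the indices are $1,q$, and the edge of index $1$ points towards $s$. So at every vertex of valency $2$, $\mu$ increases along the edge of index $1$ and decreases along the other.

The split bundles $(L+j\infty)\oplus M$, $j\in\ZZ$, form a path on which all valencies are at most $3$ (compare \cite{AC}). It is a half-line if $L-M\in\ZZ\infty$, and a line otherwise. At a vertex $L\oplus M$ of valency $3$, the edges of index $1$ lie on this path. The third edge leads to a non-split extension of $M$ by $L-\infty$. Continuing through vertices of valency $2$, we meet non-split extensions of $M$ by $L-j\infty$ for $j=2,3,\dots$. As long as $\deg L-j\geq\deg M$, the given subbundle is the only one of non-negative height. The bundle is then indecomposable and has valency $2$ or $q+1$. If $\deg L-j=\deg M-1$, the bundle is stable of odd degree and has valency $q+1$. Hence the edge of index $q-1$ is the only one of the three that leads, through vertices of valency $2$, to a vertex of valency $q+1$.

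Since all but finitely many vertices are split, it follows that an automorphism permutes the split paths. On a half-line, the vertex with $\mu=0$ is the endpoint. On a line it has valency $3$, and by the Riemann-Roch theorem there are exactly $g-1$ further vertices of valency $3$ on each side of it. So $\mu$ is preserved on the split vertices. It is then preserved everywhere, because $\mu(v)$ is the maximum of $\mu(u)-\mathrm{dist}(u,v)$ over the split vertices $u$. Consequently all indices are preserved. By (T3), so is $|G_v|$ when $\mu(v)$ is large. As the graph is connected, all weights are preserved.
\end{proof}

\section{Two examples}

\begin{Exm}\label{exrank}
Let $A=\FF_7[x,y]$ with $y^2=x^3-3x$. By \cite[Section 8]{MSquasi}, $\Cl(A)\cong\ZZ/8\ZZ$. For $r=4$ the group $Q$ is cyclic of order $4$. Its subgroup of order $2$ is $2$-admissible, so it fixes a point of $\MM$ with $d(z)=2$. Thus freeness on all elliptic points fails in rank $4$. A generator of $Q$ has no fixed point, although Theorem \ref{div} would allow one, since only $e=1$ is possible and $7\equiv3\pmod4$. For $r=8$ the same class does have fixed points, because $e=2$ is then available.

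By contrast, let $A=\FF_5[x,y]$ with $y^2=x^3+1$, which has class number $6$, and let $r=3$. Since $3\nmid5(5^3-1)$, Corollary \ref{free} and Theorem \ref{div} show that $Q\cong\ZZ/3\ZZ$ acts freely on the whole surface $\overline{\MM}$.
\end{Exm}

The second example proves the converse in Corollary \ref{degone}.

\begin{Exm}
Let $\delta=1$, $g\geq3$ and $q\geq4^{g+1}$, and suppose that $t\in A$ has a double pole. Let $\iota$ be the hyperelliptic involution and $\pi:\widetilde X\to X$ the quadratic constant extension. A bar denotes conjugation.

The points $x\in X(\FF_{q^2})$ with $\overline x=\iota x$ are the rational points of the quadratic twist of $X$. For those other than $\infty$ we have $t(x)\in\FF_q$, and by the Weil bound more than $4^g$ values occur. The classes $x-\infty$ lie in the finite group
$$J=\{\LL\in\Pic^0\widetilde X:\overline\LL=-\LL\},$$
and $|J/2J|\leq4^g$. So there are two such points with $t(x)\neq t(y)$ and $x-y=2\LL$ for some $\LL\in J$. Put $\LL'=\LL-x+\infty$. Then $\LL'\neq\pm\LL$. Hence $E=\pi_*\LL$ and $E'=\pi_*\LL'$ are distinct vertices of type $0$. Both have valency $1$, since $\FF_{q^2}^*$ acts on them.

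There are maps $a:\LL'\to\LL+\infty$ and $b:\LL'\to\overline\LL+\infty$ with divisors $x$ and $y$. The matrix
$$\begin{pmatrix}a&\overline b\\ b&\overline a\end{pmatrix}$$
descends to a map $E'\to E(\infty)$. Its determinant is
$$a\overline a-b\overline b=c_1(t-t(x))-c_2(t-t(y)),\qquad c_1,c_2\in\FF_q^*.$$
After scaling $a$ by an element of $\FF_{q^2}^*$ we have $c_1=c_2$, and the determinant is a non-zero constant. The cokernel then has length $2$ and is supported at $\infty$. So $E$ and $E'$ have the same neighbour in $G\backslash\TTT$.

Interchanging $E$ and $E'$ and fixing all other vertices is a non-trivial automorphism that fixes every end. It does not belong to $Quinn(G)\rtimes\Aut(A)$, since that group acts faithfully on the ends.
\end{Exm}

\begin{Rk}\label{genusone}
Let $g=\delta=1$ and $h>4$. By Takahashi's description of $G\backslash\TTT$ \cite{Takahashi}, the rays belonging to two cusps $c\neq c^{-1}$ start at a common vertex. Interchanging them is a weighted automorphism that fixes exactly $h-2$ ends. The fixed points of a map $c\mapsto a\cdot\tau(c)$, if there are any, form a coset of a subgroup, and $h-2$ does not divide $h$. So Theorem \ref{ends} fails in genus $1$.
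\end{Rk}

\end{document}
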